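\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Diff}{\mathrm{Diff}}

\title{Three holomorphic conformal nets\\ from intertwiners of lattice nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

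\begin{document}
\maketitle

\begin{abstract}
We give a short proof of F.~Xu's theorem that entries 18, 27 and 40 of
Schellekens's list are realized by holomorphic conformal nets with
central charge $24$. Each net acts, by left and right multiplication,
on the space of intertwiners between two lattice nets over a common
subnet. Locality holds by inspection, and the spectrum is read off
from classical branching rules.\par
2020MSC: 81R15, 46L37, 17B69.
\end{abstract}

\section{Introduction}

A modular invariant sum of characters is only a candidate for a chiral
conformal field theory: one still has to produce local algebras acting
on the corresponding Hilbert space. Schellekens \cite{Sch} listed the
candidates for holomorphic theories with central charge $24$. In
\cite{X3} Xu realized entries 40, 27 and 18 of this list as conformal
nets extending
\[
SU(10)_2\times SU(5)_1\times Spin(7)_1,\quad
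SU(9)_3\times SU(3)_1^{2},\quad SU(8)_4\times SU(2)_1^{3}.
\]
His proof has three stages. The mirror extension theorem of \cite{X2}
gives extensions of $SU(10)_2$, $SU(9)_3$ and $SU(8)_4$. Their sectors
and fusion rules are then determined one case at a time, by
$\alpha$-induction and, in one case, a classification of modular
invariants. Finally one or two simple current extensions are taken.
A second route is now available. The vertex operator algebras on the
list have been constructed by orbifold methods (cf.\ \cite{EMS},
\cite{LS}, \cite{MS}), and Carpi, Gaudio, Giorgetti and Hillier
\cite{CGGH} proved that they are unitary and generate holomorphic nets;
see also the preprint \cite{OA} for the passage to nets in general.
That route covers the whole list but rests on much more theory.

In this paper we construct each of the three nets in one step. Suppose
that two nets $\E$ and $\N$ contain a common subnet $\B$, of finite
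index in $\E$. Let $\K$ be the space of operators
$T:\cH_\E\to\cH_\N$ which intertwine $\B$. To an interval $I$ we attach
the maps
\begin{equation}\label{elementary}
T\mapsto \sum_j x_jTy_j\qquad(\text{finite sum},\ x_j\in\N(I),\ y_j\in\E(I))
\end{equation}
which preserve $\K$. Maps attached to disjoint intervals commute,
because $\N$ and $\E$ are local. It remains to find an inner product
and a cyclic vacuum, and a Pimsner--Popa basis provides both
(Th.~\ref{general}). We then take for $\E$ the net of the lattice $E_8$
or $D_{16}^+$, and for $\N$ the net of an even unimodular lattice of
rank $32$ or $40$. This gives Xu's theorem, including the spectra
(Th.~\ref{main}).

The proof does not use the mirror extension theorem, the construction
of nets from Q-systems, or vertex operator algebras, and no fusion rule
is computed. We quote general facts on completely rational nets, the
complete rationality of $SU(n)_m$ and of lattice nets, and classical
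branching rules. The braiding plays no part in the construction. It
enters afterwards, through the known $S$-invariance of the spectra of
$\E$ and $\N$, in the computation of the $\mu$-index.

Several ingredients are due to others. The three exceptional conformal
inclusions, and their combination with level-rank duality, are those of
\cite{X3}. For characters, the passage from $\E$ and $\N$ to $\K$ is the
contraction of modular invariants, which Gannon and Walton \cite{GW}
combined with level one invariants and level-rank duality. The closest
earlier result to Th.~\ref{general} is Kawahigashi's relative tensor
product of Q-systems \cite{K2}, which is defined with the braiding.
Together with \cite{LR} it yields extensions as in parts (1) and (2) of
that theorem; we do not use it. Bimodule maps over a subnet also appear
in \cite{Bi2}, and Lemma~\ref{cyclic} uses bounded vectors as in
\cite{W}. What we have not found in the literature is the description
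(\ref{elementary}) of the local algebras, the direct proof it allows,
and the realization of these three nets by pairs of lattices.

Section~2 states the results we quote. Section~3 contains the
construction. In Section~4 we write down the lattices and compute the
three spectra.

\section{Preliminaries}

\subsection{Preliminaries on subfactors}\label{subfactors}

Let $P\subset M$ be factors with $P'\cap M=\mathbb C$, and let
$\e:M\to P$ be a conditional expectation of finite index. There is a
finite family $u_i\in M$, called a \emph{basis}, such that
\begin{equation}\label{basis}
x=\sum_i u_i\e(u_i^*x)=\sum_i\e(xu_i)u_i^*,\qquad x\in M
\end{equation}
(cf.\ \cite{PP}, \cite{Wat}, and \S2.1 of \cite{L}). The next two
identities are well known.

\begin{lemma}\label{slide}
(1) Let $F$ be a bilinear map on $M\times M$ with $F(xb,y)=F(x,by)$ for
$b\in P$. Then $\sum_iF(xu_i,u_i^*)=\sum_iF(u_i,u_i^*x)$ for all
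$x\in M$. In particular $\kappa:=\sum_iu_iu_i^*$ is a positive scalar.

(2) If $h:M\to M$ is a $P$-bimodule map, then
$\sum_ih(u_i)u_i^*=\sum_iu_ih(u_i^*)$.
\end{lemma}

\begin{proof}
By (\ref{basis}) both sides of (1) equal
$\sum_{i,j}F(u_j\e(u_j^*xu_i),u_i^*)$. Taking $F(x,y)=xy$ shows that
$\kappa$ is central.

For (2), call the two sides $t$ and $t'$, and apply (1) to $h(x)y$ and
to $xh(y)$. We get
\[
\sum_jh(xu_j)u_j^*=tx,\qquad \sum_iu_ih(u_i^*x)=xt'.
\]
Taking $x\in P$ shows that $t$ and $t'$ commute with $P$, so they are
scalars. Hence $\sum_{i,j}u_ih(u_i^*u_j)u_j^*$ equals both $\kappa t$
and $\kappa t'$.
\end{proof}

\subsection{Local nets}\label{nets}

By a \emph{net} we mean an irreducible local conformal net on $S^1$.
We write $\cH_\A$ for the vacuum Hilbert space of $\A$, $U_\A$ for its
projective representation of $\Diff(S^1)$, and $\Om$ for the vacuum of
any net. Recall that $\Om$ is cyclic and separating for each $\A(I)$,
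that $\A(I)'=\A(I')$, and that in the presence of the other axioms
irreducibility is equivalent to uniqueness of the vacuum \cite{GL}.
If $\varphi$ is supported in $I$ then $U_\A(\varphi)\in\A(I)$, and such
local diffeomorphisms generate $\Diff(S^1)$.

An \emph{extension} $\B\subset\E$ will always be conformal and of finite
index. Thus $U_\E(\varphi)=U_\B(\varphi)\in\B(I)$, up to a phase, for
$\varphi$ supported in $I$, and the two nets have the same central
charge. The \emph{spectrum} of the extension is the representation of
$\B$ on $\cH_\E$. A net is \emph{completely rational} if it is split,
strongly additive and has finite $\mu$-index, and \emph{holomorphic} if
moreover $\mu=1$. We use the following standard facts.

\begin{itemize}
\item[\bf A.] (\cite{LR}; \S3.3 of \cite{L}) The index of a subnet
$\B\subset\E$ is the statistical dimension of the representation of
$\B$ on $\cH_\E$. If it is finite then $\B(I)'\cap\E(I)=\mathbb C$. Let
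$w_\E:\cH_\B\to\cH_\E$ be the inclusion. There are conditional
expectations $\e:\E(I)\to\B(I)$ with $\e(y)\Om=w_\E w_\E^*y\Om$. So by
(\ref{basis}) a basis satisfies $\sum_iu_iw_\E w_\E^*u_i^*=1$.

\item[\bf B.] (\cite{KLM}, \cite{GL}) A completely rational net $\A$ has
finitely many irreducible representations $\alpha$, and every
representation is a direct sum of these. Each $\alpha$ has finite
dimension $d(\alpha)$ and is M\"obius covariant with positive energy.
Only the vacuum representation $1$ has a nonzero invariant vector. One
has $\mu_\A=\sum_\alpha d(\alpha)^2\ge1$.

\item[\bf C.] (\cite{KLM}, \cite{L}) For an extension $\B\subset\E$, one
net is completely rational if and only if the other is, and then
$\mu_\B=[\E:\B]^2\mu_\E$. A product $\A\otimes\B$ is completely rational
if and only if both factors are, and its irreducible representations
are then the $\alpha\otimes\beta$.

\item[\bf D.] The $S$-matrix $S^\A$ of a completely rational net is
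symmetric, $S^\A_{1\alpha}=d(\alpha)/\sqrt{\mu_\A}$, and
$S^{\A\otimes\B}=S^\A\otimes S^\B$. The vector of multiplicities in the
spectrum of a holomorphic extension of $\A$ is fixed by $S^\A$
(Th.~6.5 of \cite{BE4}; cf.\ Th.~3.3 of \cite{K1}).
\end{itemize}

\subsection{Lattice nets and conformal inclusions}\label{models}

We write $G_m$ for the net of the loop group of $G$ at level $m$. The
nets $SU(n)_m$ are completely rational \cite{W}, \cite{X1}. Their
irreducible representations are labeled by sums of $m$ fundamental
weights $\La_i$, $i\in\Z_n$, and $J$ denotes the rotation
$\La_i\mapsto\La_{i+1}$. At level one we write $[k]$ for $\La_k$. The
level one representations of $E_6$ are written $[0],[\pm1]$. Those of
$Spin(a)$ are $1,v,s$ for odd $a$ and $1,v,s,s'$ for even $a$, and $v^i$
means $1$ or $v$ according to the parity of $i$. A tuple of labels
denotes a tensor product.

The net of a positive definite even lattice $L$ is completely rational
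with $\mu=|L^*/L|$ \cite{DX}. For a simply laced root lattice $Q$ it is
the corresponding level one net \cite{Bi1}, and the labels above are
the classes of $Q^*/Q$. If $Q\subset L\subset Q^*$, the net of $L$
extends that of $Q$, and the spectrum is the sum of the classes in the
\emph{glue group} $L/Q$. So a subgroup of $Q^*/Q$ of order
$\sqrt{\det Q}$, whose generators have even norms and integral inner
products, gives a holomorphic extension. In $A_{a-1}^*/A_{a-1}$ the
class $[k]$ has norm $k(a-k)/a$ modulo $2$, and
$[k]\cdot[l]\equiv-kl/a$ modulo $1$. In $D_a^*/D_a$ the classes $s,s'$
have norm $a/4$, and $s\cdot s'\equiv(a-2)/4$.

A conformal inclusion of loop groups gives an extension of nets, under
which representations restrict by the branching rules of the affine Lie
algebras. We need three kinds.

\medskip\noindent\emph{Free fermions} (cf.\ \cite{PS}). For odd $a,b$,
the rules for $Spin(a)_1\times Spin(b)_1\subset Spin(a+b)_1$ are
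\begin{equation}\label{fermi}
v^i\to(v^i,1)+(v^{i+1},v),\qquad s,s'\to(s,s).
\end{equation}
The subnet is the fixed point net of conjugation by
$\mathrm{diag}(1_a,-1_b)$, so it has index $2$ in a lattice net. By
{\bf C}, $Spin(a)_1$ and $Spin(b)_1$ are completely rational.

\medskip\noindent\emph{Level-rank duality.} For $\la\in\Z^m$ with
$\la_1\ge\dots\ge\la_m\ge\la_1-n$ put $|\la|=\sum_i\la_i$ and
\[
\dot\la=(\la_1-\la_2,\dots,\la_{m-1}-\la_m),\qquad
\ddot\la=\La_{\la_1}+\dots+\La_{\la_m}.
\]
Here $\dot\la$ is a representation of $SU(m)_n$, given by its Dynkin
labels, and $\ddot\la$ is one of $SU(n)_m$. Under
$SU(n)_m\times SU(m)_n\subset SU(mn)_1$, the representation $\dot\la$
occurs in $[k]$ only if $k\equiv|\la|$ modulo $m$, and
\begin{equation}\label{levelrank}
\text{the $\dot\la$-isotypic part of $[\,|\la|+mi\,]$ is }
(J^i\ddot\la,\dot\la),\qquad i\in\Z_n .
\end{equation}
This is Th.~1 of \cite{ABI}, or Th.~4.1 of \cite{OS}. It is stated in
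\cite{OS} for $\la_m=0$, and it is unchanged when a constant is added to
all $\la_i$. We also put
\[
R\la=(\la_m+n,\la_1,\dots,\la_{m-1}).
\]
Then $R$ fixes $\ddot\la$, raises $|\la|$ by $n$, and acts on
$\dot\la=(a_1,\dots,a_{m-1})$ by
$R\dot\la=(n-\sum_i a_i,a_1,\dots,a_{m-2})$.

\medskip\noindent\emph{Three exceptional inclusions} (cf.\ \cite{BE2},
\cite{KS}, and \S1.4.4 of \cite{CS}). For
$SU(2)_{10}\subset Spin(5)_1$,
\begin{equation}\label{su2}
1\to(0)+(6),\qquad v\to(10)+(4),\qquad s\to(3)+(7).
\end{equation}
For $SU(3)_9\subset(E_6)_1$, omitting commas between Dynkin labels,
\begin{equation}\label{su3}
\begin{aligned}
{}[0]&\to(00)+(90)+(09)+(14)+(41)+(44),\\
{}[\pm1]&\to(22)+(52)+(25).
\end{aligned}
\end{equation}
For $SU(4)_8\subset Spin(20)_1$,
\begin{equation}\label{su4}
\begin{aligned}
1&\to(000)+(800)+(080)+(008)+(121)+(412)+(141)+(214),\\
v&\to(020)+(602)+(060)+(206)+(032)+(303)+(230)+(323),\\
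s,s'&\to(113)+(311)+(331)+(133).
\end{aligned}
\end{equation}
In (\ref{su3}) and (\ref{su4}) the terms are listed along the orbits
of $R$.

\section{Extensions from intertwiners}

In this section $\A$ and $\B$ are completely rational nets, and
\[
\A\otimes\B\subset\N,\qquad \B\subset\E
\]
are extensions with spectra $\sum Z_{\alpha\beta}\,\alpha\otimes\beta$
and $\sum e_\beta\,\beta$. We use the same letter for an element of
$\B(I)$ acting on $\cH_\N$ and on $\cH_\E$. For every interval we fix a
basis of $\E(I)$ over $\B(I)$; the basis for the interval called $I$ is
written $u_i$.

\subsection{The Hilbert space}

Let
\[
\K=\Hom_\B(\cH_\E,\cH_\N)
\]
be the space of bounded operators $T$ with $Tb=bT$ for all $b\in\B(I)$
and all $I$. If $T_1,T_2\in\K$, then $T_1^*T_2$ lies in the finite
dimensional algebra $\End_\B(\cH_\E)$. To get an inner product we need a
state on this algebra. Put
\[
\Phi_I(z)=\kappa^{-1}\sum_iu_izu_i^*,\qquad z\in B(\cH_\E).
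\]
This is a positive unital $\E(I')$-bimodule map. By
Lemma~\ref{slide}(1) with $F(x,y)=xzy$, it maps $\B(I)'$ into
$\E(I)'=\E(I')$.

\begin{lemma}\label{state}
$\Phi_I$ restricts to a faithful state $\tau$ on $\End_\B(\cH_\E)$ which
does not depend on $I$.
\end{lemma}

\begin{proof}
For $z\in\End_\B(\cH_\E)$ we have
$\Phi_I(z)\in\E(I')\cap\B(I')'=\mathbb C$. If $I_1,I_2$ are disjoint,
then $\Phi_{I_1}$ and $\Phi_{I_2}$ commute by locality, so
\[
\Phi_{I_1}(z)=\Phi_{I_2}\Phi_{I_1}(z)=\Phi_{I_1}\Phi_{I_2}(z)=\Phi_{I_2}(z).
\]
Any two intervals are joined by a chain in which neighbors are disjoint,
so $\tau$ is independent of $I$. If $\tau(z^*z)=0$, then $zu_i^*=0$ for
all $i$, and $z=\sum_i\e(u_i)zu_i^*=0$ by (\ref{basis}).
\end{proof}

We give $\K$ the inner product $\langle T_1,T_2\rangle=\tau(T_1^*T_2)$.
Since $\End_\B(\cH_\E)$ is finite dimensional and $\tau$ is faithful,
the resulting topology agrees on $\K$ with the operator norm topology
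and with the strong operator topology. So $\K$ is a Hilbert space, and
$\A$ is represented on it by left multiplication. Put
\[
U(\varphi)T=U_\N(\varphi)\,T\,U_\E(\varphi)^*,\qquad\varphi\in\Diff(S^1).
\]
For local $\varphi$ we have
$U_\N(\varphi)=U_\A(\varphi)\otimes U_\B(\varphi)$, and the factor
$U_\B(\varphi)$ cancels against $U_\E(\varphi)^*$. Thus $U(\varphi)$ is,
up to a phase, left multiplication by $U_\A(\varphi)$. It follows that
$U$ is a continuous projective unitary representation on $\K$, by
operators in the algebra generated by $\A$. On the M\"obius group it is
a true representation, as $U_\N$ and $U_\E$ are.

Let $M_\alpha=\Hom_{\A\otimes\B}(\cH_\alpha\otimes\cH_\E,\cH_\N)$, a
space of dimension $(Ze)_\alpha=\sum_\beta Z_{\alpha\beta}e_\beta$. For
$V\in M_\alpha$ and $\xi\in\cH_\alpha$ put
$V_\xi=V(\xi\otimes\,\cdot\,)\in\K$.

\begin{lemma}\label{spectrum}
The maps $\xi\otimes V\mapsto V_\xi$ identify
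$\bigoplus_\alpha\cH_\alpha\otimes M_\alpha$ with $\K$, so that
$\K=\sum_\alpha(Ze)_\alpha\,\alpha$ as a representation of $\A$. The
representation $U$ has positive energy, and its M\"obius invariant
vectors are the $V_\Om$ with $V\in M_1$.
\end{lemma}

\begin{proof}
Write $\cH_\N=\bigoplus_\beta\K_\beta\otimes\cH_\beta$, where
$\K_\beta=\bigoplus_\alpha Z_{\alpha\beta}\cH_\alpha$. By Schur's lemma,
an element of $\K$ is given on each irreducible summand $\cH_\beta$ of
$\cH_\E$ by tensoring with an arbitrary vector of $\K_\beta$. This gives
the linear isomorphism. For $V\in M_\alpha$ and $V'\in M_{\alpha'}$, the
operator $V^*V'$ vanishes if $\alpha\ne\alpha'$. Otherwise it has the
form $1\otimes z$, and
$\langle V_\xi,V'_{\xi'}\rangle=\langle\xi,\xi'\rangle\tau(z)$. So the
isomorphism is unitary for suitable inner products on the $M_\alpha$.
Finally $U$ preserves each copy of $\cH_\alpha$ and implements the
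covariance of $\alpha$ there, so the last sentence follows from {\bf B}.
\end{proof}

Our vacuum is the operator $T_0\in\K$ which projects $\cH_\E$ onto
$\cH_\B$ and then embeds this space in $\cH_\N$ as $\Om\otimes\cH_\B$.
It is M\"obius invariant, and $T_0y\Om=\e(y)\Om$ for $y\in\E(I)$.

\subsection{The local algebras}

\begin{definition}\label{def}
$\cC_0(I)$ is the set of maps of the form (\ref{elementary}) which send
$\K$ into $\K$, regarded as operators on $\K$. Its weak closure is
denoted by $\cC(I)$.
\end{definition}

Clearly $\cC_0(I)$ is an algebra of bounded operators. It contains
$\A(I)$, it increases with $I$, and
$U(\varphi)\cC_0(I)U(\varphi)^*=\cC_0(\varphi I)$. If $x,y$ are
localized in $I$ and $x',y'$ in a disjoint interval, then
\[
x(x'Ty')y=x'(xTy)y'.
\]
So $\cC$ is isotonic, covariant and local. Only two things are left to
prove: that $\cC_0(I)$ is closed under adjoints, and that $T_0$ is
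cyclic. For a $\B(I)$-bimodule map $f:\E(I)\to\N(I)$ put
\[
L_fT=\sum_if(u_i)\,T\,u_i^*.
\]
By (\ref{basis}),
\begin{equation}\label{onvacuum}
(L_fT_0)\,y\Om=f(y)\Om,\qquad y\in\E(I).
\end{equation}

\begin{lemma}\label{adjoint}
(1) $\cC_0(I)$ is the set of all $L_f$.

(2) $L_f^*=L_{f^*}$, where $f^*(y)=f(y^*)^*$. Hence $\cC(I)$ is a von
Neumann algebra.
\end{lemma}

\begin{proof}
(1) Let $T\in\K$. The operator $L_fT$ intertwines $\B(I)$ by
Lemma~\ref{slide}(1) with $F(x,y)=f(x)Ty$, and it intertwines $\B(I')$
by locality. By strong additivity $L_fT\in\K$, so $L_f\in\cC_0(I)$.

Conversely, let $L\in\cC_0(I)$ be given by (\ref{elementary}), and put
$f(y)=\sum_jx_j\e(y_jy)$. This map is right $\B(I)$-linear. It is also
left $\B(I)$-linear, because $f(y)\Om=(LT_0)y\Om$, the operator $LT_0$
intertwines $\B(I)$, and $\Om$ is separating for $\N(I)$. By
(\ref{basis}), $L_fT=\sum_{i,j}x_jT\e(y_ju_i)u_i^*=LT$.

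(2) Fix $T_1,T_2\in\K$. For $y\in\E(I)$ the operator $T_1^*f(y)T_2$
commutes with $\B(I')$. So
\[
h(y)=\Phi_{I'}\big(T_1^*f(y)T_2\big)
\]
defines a $\B(I)$-bimodule map from $\E(I)$ to itself. Compute $\tau$
with $\Phi_{I'}$, which is an $\E(I)$-bimodule map. This gives
\[
\langle T_1,L_fT_2\rangle=\sum_ih(u_i)u_i^*,\qquad
\langle L_{f^*}T_1,T_2\rangle=\sum_iu_ih(u_i^*),
\]
and these are equal by Lemma~\ref{slide}(2).
\end{proof}

\begin{lemma}\label{cyclic}
$\cC_0(I)T_0$ is dense in $\K$ and contains all M\"obius invariant
vectors.
\end{lemma}

\begin{proof}
Realize $\alpha$ on $\cH_\A$ so that it is the identity on $\A(I')$. Let
$V\in M_\alpha$ and $a\in\A(I)$. By Lemma~\ref{spectrum} and the density
of $\A(I)\Om$, it suffices to show that $V_{a\Om}\in\cC_0(I)T_0$. For
$y\in\E(I)$ the operator
\[
D(y)=V(a\otimes yw_\E):\cH_\A\otimes\cH_\B\to\cH_\N
\]
intertwines $(\A\otimes\B)(I')$. Let $n_k$ be a basis of $\N(I)$ over
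$(\A\otimes\B)(I)$. By Haag duality each $w_\N^*n_k^*D(y)$ lies in
$(\A\otimes\B)(I)$. Hence, by {\bf A},
\[
D(y)=\sum_kn_kw_\N\big(w_\N^*n_k^*D(y)\big)=f(y)w_\N
\]
for an element $f(y)\in\N(I)$, which is unique since $\Om$ is
separating. As $D(byb')=bD(y)b'$ for $b,b'\in\B(I)$, the map $f$ is a
bimodule map. Finally $f(y)\Om=D(y)\Om=V_{a\Om}\,y\Om$, so
$L_fT_0=V_{a\Om}$ by (\ref{onvacuum}).
\end{proof}

\subsection{The extensions}

An automorphism of $\N$ is a unitary on $\cH_\N$ which fixes $\Om$ and
normalizes every $\N(I)$.

\begin{theorem}\label{general}
Let $r=(Ze)_1$.

(1) $\cC$ is a direct sum of $r$ extensions $\cC_1,\dots,\cC_r$ of $\A$,
whose spectra add up to $\sum_\alpha(Ze)_\alpha\,\alpha$.

(2) If $\N$ and $\E$ are holomorphic, so is every $\cC_k$.

(3) Let $g$ be an automorphism of $\N$ which commutes with
$\A\otimes\B$. Assume that the $g$-fixed subspace of $\cH_\N$ contains
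no $1\otimes\beta$ with $\beta\neq1$. Then every $\cC_k$ has spectrum
$r^{-1}\sum_\alpha(Ze)_\alpha\,\alpha$.
\end{theorem}

\begin{proof}
(1) Let $\cZ$ be the algebra of M\"obius invariant elements of
$\bigcap_I\cC(I)$. By locality it commutes with every $\cC(I)$, hence
with $U$, and it is abelian. Let $T$ be an invariant vector. By
Lemma~\ref{cyclic}, $T=z_IT_0$ for some $z_I\in\cC(I)$. This $z_I$ is
unique, because $T_0$ is cyclic for $\cC(I')$. So $z_I$ does not change
when $I$ is enlarged, and therefore does not depend on $I$. By
uniqueness again it is M\"obius invariant. Thus $z\mapsto zT_0$ is a
bijection from $\cZ$ onto the space of invariant vectors, which has
dimension $r$.

Let $p_1,\dots,p_r$ be the minimal projections of $\cZ$, and let $\cC_k$
be the restriction of $\cC$ to $p_k\K$. The vector $p_kT_0$ is cyclic
for $\cC_k$ and spans the invariant vectors of $p_k\K$. So $\cC_k$ is a
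net, and it contains $\A$ with the same local diffeomorphisms. By
Lemma~\ref{spectrum} the spectra add up as stated. In particular the
index $[\cC_k:\A]=d(p_k\K)$ is finite.

(2) By {\bf C}, $\cC_k$ is completely rational and
$d(p_k\K)=\sqrt{\mu_\A/\mu_{\cC_k}}$. By {\bf D}, $S^\A ZS^\B=Z$ and
$S^\B e=e$, so $S^\A Ze=Ze$. The vacuum component of this equation reads
\[
r=\mu_\A^{-1/2}\,d(\K)=\sum_{k=1}^r\mu_{\cC_k}^{-1/2}.
\]
Since each $\mu_{\cC_k}\ge1$, all of them equal $1$.

(3) The unitary $T\mapsto gT$ of $\K$ fixes $T_0$, normalizes each
$\cC(I)$, and commutes with $\A$ and hence with $U$. So it permutes the
$p_k$. If it fixes an invariant vector $V_\Om$, then by assumption $V$
takes values in the summand $1\otimes1$ of $\cH_\N$. As $Z_{11}=e_1=1$,
such a vector is a multiple of $T_0$. Applied to $qT_0$, where $q$ is
the sum of an orbit of the $p_k$, this gives $q=1$. So there is only one
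orbit, and the representations $p_k\K$ of $\A$ are all equivalent.
\end{proof}

\begin{remark}
If $Z_{1\beta}=0$ for $\beta\ne1$, then $r=1$. In this case part (1)
recovers, for conformal nets, the existence of an extension with the
spectrum given in Xu's mirror extension theorem (Th.~3.8 of \cite{X2}).
\end{remark}

\section{Schellekens's modular invariants from pairs of lattices}

\subsection{The common calculation}

Let $\X$ and $\Y$ be completely rational nets. Suppose that the nets
$\N$ and $\E$ of two even unimodular lattices are extensions
\[
SU(mn)_1\otimes\X\otimes\Y\subset\N,\qquad SU(m)_n\otimes\Y\subset\E,
\]
where $SU(mn)_1$ comes from a sublattice $A_{mn-1}$. Write the spectrum
of the first as
\[
\sum_{k\in\Z_{mn}}\sum_\eta\big([k],X(k,\eta),\eta\big).
\]
Here $\eta$ runs over the irreducible representations of $\Y$, and
$X(k,\eta)$ is a representation of $\X$, possibly zero.

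\begin{lemma}\label{calc}
Let $\sigma$ be a permutation of the labels $\eta$, and let $\Gamma$ be
a finite set of pairs $(\la;\eta)$ with $\la$ as in \S\ref{models}.
Assume that
\begin{itemize}
\item[(a)] the spectrum of $\E$ is
$\sum_{(\la;\eta)\in\Gamma}\sum_{j=0}^{m-1}(R^j\dot\la,\sigma^j\eta)$;
\item[(b)] $X(k+n,\sigma\eta)=X(k,\eta)$ for all $k$ and $\eta$;
\item[(c)] $X(0,\eta)$ contains the vacuum only if $\eta$ is the vacuum.
\end{itemize}
If the representation
\begin{equation}\label{formula}
\sum_{(\la;\eta)\in\Gamma}\ \sum_{i=0}^{n-1}
\big(J^i\ddot\la,\ X(|\la|+mi,\eta)\big)
\end{equation}
contains the vacuum exactly once, then it is the spectrum of a
holomorphic extension of $SU(n)_m\otimes\X$.
\end{lemma}

\begin{proof}
Apply Th.~\ref{general} with $\A=SU(n)_m\otimes\X$ and
$\B=SU(m)_n\otimes\Y$. By (\ref{levelrank}), the multiplicity space of
$(\dot\la,\eta)$ in $\cH_\N$ is the inner sum in (\ref{formula}). By (b)
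this sum is unchanged when $(\la;\eta)$ is replaced by
$(R\la;\sigma\eta)$. So by (a), $\K$ is $m$ times (\ref{formula}), and
$r=m$.

Let $g$ be the generator $e^{2\pi\sqrt{-1}/mn}$ of the center of
$SU(mn)$. As a constant loop it is an automorphism of the lattice net
$\N$. It commutes with $\A\otimes\B$, and its fixed subspace is the part
$k=0$ of the spectrum. Consider a summand $1\otimes(\dot\la,\eta)$ of
this part, with $|\la|=0$. By (c), $\eta$ is the vacuum. Since
$\ddot\la=m\La_0$, all $\la_i$ are multiples of $n$. Together with
$|\la|=0$ and $\la_1-\la_m\le n$ this forces $\la=0$. So
Th.~\ref{general}(3) applies.
\end{proof}

\subsection{Three pairs of lattices}

In each case we list the nonzero $X(k,\eta)$. Conditions (b) and (c) can
be read from this list, and the final sum visibly contains the vacuum
once. The first two lattices for $\N$ have rank $32$ and belong to the
class studied by Kervaire \cite{Ke}; we need only their glue groups.

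\subsubsection{No.\ 40 of \cite{Sch}}

Take $(m,n)=(2,10)$, $\X=SU(5)_1\times Spin(7)_1$ and $\Y=Spin(11)_1$.

For $\N$, glue $A_{19}\oplus A_4\oplus D_9$, of determinant $20^2$, by
$([1],[1],s)$. This class has order $20$ and norm
$\frac{19}{20}+\frac45+\frac94=4$. Its multiples have $D_9$-components
$s,v,s',1$ in turn. Restricting $Spin(18)_1$ to
$Spin(7)_1\times Spin(11)_1$ by (\ref{fermi}), we find
\[
X(2i,v^j)=([2i],v^{i+j}),\qquad X(2i+1,s)=([2i+1],s).
\]

For $\E$ take the lattice $E_8$, which is $D_8$ glued by $s$. By
(\ref{fermi}) its spectrum over $Spin(5)_1\times Spin(11)_1$ is
$(1,1)+(v,v)+(s,s)$. Let $\sigma$ exchange $1$ and $v$. By (\ref{su2}),
condition (a) holds with
\[
\Gamma=\{(0,0;1),\ (3,-3;1),\ (6,3;s)\}.
\]
Lemma~\ref{calc} gives a holomorphic extension with spectrum
\begin{equation}\label{s40}
\begin{aligned}
\sum_{i=0}^{9}\Big(&(J^i(2\La_0),[2i],v^i)+(J^i(\La_3+\La_7),[2i],v^i)\\
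&+(J^i(\La_3+\La_6),[2i+4],s)\Big).
\end{aligned}
\end{equation}

\subsubsection{No.\ 27 of \cite{Sch}}

Take $(m,n)=(3,9)$, $\X=SU(3)_1\times SU(3)_1$ and $\Y=SU(3)_1$.

For $\N$, glue $A_{26}\oplus A_2^{3}$, of determinant $27^2$, by
\[
([3],[1],[1],[0]),\qquad([0],[1],[-1],[1]).
\]
These classes have norms $\frac83+\frac23+\frac23=4$ and $2$ and
integral inner product, and they generate a group of order $9\cdot3$.
Thus
\[
X(3i,[j])=([i+j],[i-j]).
\]

For $\E$ take the lattice $E_8$, which is $E_6\oplus A_2$ glued by
$([1],[1])$. By (\ref{su3}), condition (a) holds with
$\sigma=\mathrm{id}$ and
\[
\Gamma=\{(0,0,0;[0]),\ (8,7,3;[0]),\ (8,6,4;[1]),\ (8,6,4;[-1])\}.
\]
Each $|\la|$ is $0$ or $18$, so $X(|\la|+3i,\eta)=X(3i,\eta)$.
Lemma~\ref{calc} gives a holomorphic extension with spectrum
\begin{equation}\label{s27}
\begin{aligned}
\sum_{i=0}^{8}\Big(&(J^i(3\La_0),[i],[i])+(J^i(\La_3+\La_7+\La_8),[i],[i])\\
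&+(J^i(\La_4+\La_6+\La_8),[i+1],[i-1])\\
&+(J^i(\La_4+\La_6+\La_8),[i-1],[i+1])\Big).
\end{aligned}
\end{equation}

\subsubsection{No.\ 18 of \cite{Sch}}

Take $(m,n)=(4,8)$, $\X=SU(2)_1\times SU(2)_1\times SU(2)_1$ and
$\Y=Spin(12)_1$.

For $\N$, glue $A_{31}\oplus A_1^{3}\oplus D_6$, of determinant $32^2$,
by
\[
([4],[1],[0],[0],1),\quad([0],[0],[1],[0],s),\quad([0],[0],[0],[1],s').
\]
These classes have norms $\frac72+\frac12=4$, $2$ and $2$ and integral
inner products, and they generate a group of order $8\cdot2\cdot2$. Thus
\[
\begin{aligned}
X(4i,1)&=([i],[0],[0]),&\qquad X(4i,v)&=([i],[1],[1]),\\
X(4i,s)&=([i],[1],[0]),& X(4i,s')&=([i],[0],[1]).
\end{aligned}
\]

For $\E$ take the lattice $D_{16}^+$, which is $D_{10}\oplus D_6$ with
glue group $\{(1,1),(v,v),(s,s),(s',s')\}$. By (\ref{su4}), condition
(a) holds with $\sigma=\mathrm{id}$ and
\[
\begin{aligned}
\Gamma=\{&(0,0,0,0;1),\ (8,7,5,4;1),\ (7,7,5,5;v),\\
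&(8,8,5,3;v),\ (8,7,6,3;s),\ (8,7,6,3;s')\}.
\end{aligned}
\]
Each $|\la|$ is $0$ or $24$, so $X(|\la|+4i,\eta)=X(4i,\eta)$.
Lemma~\ref{calc} gives a holomorphic extension with spectrum
\begin{equation}\label{s18}
\begin{aligned}
\sum_{i=0}^{7}\Big(&(J^i(4\La_0),[i],[0],[0])
+(J^i(\La_0+\La_4+\La_5+\La_7),[i],[0],[0])\\
&+(J^i(2\La_5+2\La_7),[i],[1],[1])+(J^i(2\La_0+\La_3+\La_5),[i],[1],[1])\\
&+(J^i(\La_0+\La_3+\La_6+\La_7),[i],[1],[0])\\
&+(J^i(\La_0+\La_3+\La_6+\La_7),[i],[0],[1])\Big).
\end{aligned}
\end{equation}

\subsubsection{The main theorem}

The central charge of $SU(n)_m$ is $m(n^2-1)/(m+n)$. So the three nets
$SU(n)_m\otimes\X$, and with them their extensions, have central charges
$\frac{33}2+4+\frac72$, $20+2+2$ and $21+1+1+1$. All three equal $24$,
and the proof of the following theorem is complete.

\begin{theorem}[Xu \cite{X3}]\label{main}
Each of the nets
\begin{gather*}
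SU(10)_2\times SU(5)_1\times Spin(7)_1,\qquad
SU(9)_3\times SU(3)_1\times SU(3)_1,\\
SU(8)_4\times SU(2)_1\times SU(2)_1\times SU(2)_1
\end{gather*}
has a conformal extension which is a holomorphic conformal net of
central charge $24$, with spectrum (\ref{s40}), (\ref{s27}) and
(\ref{s18}) respectively.
\end{theorem}

\begin{remark}
Our $[k]$ is written $y^k$, $(1/3)_1^k$ and $(1/4)^k$ in \cite{X3}, and
our $v,s$ for $Spin(7)_1$ are $(1/2),(7/16)$ there. The statements agree
term by term once three misprints in the arXiv version of \cite{X3} are
corrected. In its main theorem the two level one factors of the second
net are printed as $SU(2)_1$, while its construction uses $SU(3)_1$. The
sum for No.~27 is printed with $0\le i\le9$, which would count the vacuum
twice. In the sum for No.~18 the weight $2\La_5+2\La_7$ is printed as
$\La_5+2\La_7$, which has the wrong level.
\end{remark}

\end{document}
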